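\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm, dsfont, bm, enumerate}

\def\a{{\alpha}}
\def\g{{\gamma}}
\def\d{{\delta}}
\def\l{{\lambda}}
\def\1{{\mathds{1}}}
\def\E{{\mathds{E}}}
\def\P{{\mathds{P}}}
\def\R{{\mathds{R}}}
\def\dm{{\mathrm{d}}}
\def\Cov{{\mathds{C}}{\rm ov}}
\def\Var{{\mathds V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Third Moments and Central Limit Theorems for Random Simplicial Complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A Poisson U-statistic with non-negative kernel and unit variance differs from a Gaussian variable by at most a universal multiple of its third central moment. We deduce this, and a version for vectors, from the Mecke formula. It gives a short proof of the univariate and multivariate central limit theorems of Akinwande and Reitzner for the volume-power functionals of random Vietoris-Rips and \v{C}ech complexes, with the same distances and rates. The proof covers all non-negative powers and exactly those negative powers for which these rates are true.

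\section{Introduction}

Limit theorems for the Gilbert graph, and for the simplicial complexes built on it, have been obtained by methods of growing generality. The book of Penrose \cite{P03} relies on Stein's method for dependency graphs. Since the work of Reitzner and Schulte \cite{RS13}, rates of convergence usually come from the Malliavin-Stein method, see for instance \cite{RST}. In this paper we show that for sums of non-negative weights over the faces of such a complex an elementary argument suffices.

\bigskip
Let $\eta_t$ be a Poisson point process of intensity $t$ in a compact convex set $W\subset\R^d$ of volume one, and let $0<\d_t\le 1$. The faces of the \emph{Vietoris-Rips complex} $\cR(\eta_t,\d_t)$ are the subsets of $\eta_t$ of diameter at most $\d_t$. The faces of the \emph{\v{C}ech complex} $\cC(\eta_t,\d_t)$ are the subsets which fit into a ball of radius $\d_t/2$. The \emph{volume-power functional} $\cV_k^{(\a)}$ adds up the $\a$-th powers of the volumes of the $k$-faces of $\cR(\eta_t,\d_t)$. For $\a=0$ it counts these faces.

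Akinwande and Reitzner \cite{AR} bound the $d_3$-distance between a normalized vector $(\widehat\cV_{k_1}^{(\a_1)},\dots,\widehat\cV_{k_n}^{(\a_n)})$, $k_1\le\dots\le k_n$, and a Gaussian vector by a multiple of
$$
t^{-\frac12}\max\{1,(t\d_t^d)^{-\frac{k_n}2}\}.
$$
For $n=1$ they obtain the same rate in the Wasserstein and Kolmogorov distances. Their proof applies the general theorems of \cite{RS13,S13,S16}, which rest on the Wiener-It\^o chaos expansion, Malliavin operators and the product formula for multiple integrals. It then estimates integrals indexed by partitions of four groups of variables.

We prove both results, as Theorems \ref{thm:multi} and \ref{thm:uni}, from one observation. Adding points to $\eta_t$ increases a U-statistic with non-negative kernel by another U-statistic of the same kind. So the Mecke formula can be applied twice, and the error terms of the normal approximation are bounded by non-negative quantities whose sum is \emph{exactly} the third central moment. For a vector $\bm F$ of such U-statistics with coordinate sum $S$ this gives
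$$
d_3\big(\bm F-\E\bm F,\bm N(\Sigma)\big)\le \tfrac16\,\E(S-\E S)^3 ,
$$
and the geometry enters only through a scaling estimate for this one number. The whole proof of the multivariate theorem consists of Section \ref{sec:third} and Section \ref{sec:U}. Its only external ingredients are the Mecke formula and Gaussian integration by parts. For the univariate distances we also use the textbook bounds for Stein's equation, and the Kolmogorov distance needs one more argument of the same kind.

\medskip
The range of powers requires a correction. In \cite{AR}, which we quote in its arXiv version, the theorems are stated for $\a>-d/2$. The proofs there bound the $\a$-th power of the volume of a face by a multiple of $\d_t^{k\a}$, which is valid only for $\a\ge0$. We prove the theorems for $1\le k\le d$ under the condition
$$
3\a>-(d-k+1),
$$
and, as in \cite{AR}, for face numbers of every dimension. Proposition \ref{prop:sharp} shows that for every other power either the variance is infinite or the stated rate is false. Thus no valid case of the theorems is lost.

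\medskip
Several ideas are borrowed. The first application of the Mecke formula is a size-bias coupling in the sense of Goldstein and Rinott \cite{GR}. It has been used for the Poisson approximation of U-statistics in \cite{DST,PT}. The second application gives a covariance inequality like that of Newman \cite{N} for associated variables. That monotone couplings turn Stein's bounds into moments is known for Poisson approximation from Barbour, Holst and Janson \cite{BHJ}. Daly \cite{D} uses related orderings for the normal approximation of infinitely divisible laws. Gaussian interpolation was used on the Poisson space by Peccati and Zheng \cite{PZ}, and our treatment of the Kolmogorov distance follows the concentration inequality approach of Chen and Shao \cite{CS}.

The closest earlier bounds are of three kinds. Barbour, Karo\'nski and Ruci\'nski \cite{BKR} bound smooth distances for decomposable sums by sums of absolute third-order moments; see \cite{TNR} for a multivariate version applied to clique complexes. Lachi\`eze-Rey and Peccati \cite{LRP} obtain a fourth moment theorem for non-negative kernels by Malliavin calculus. Finally, the second-order Poincar\'e inequalities of Trauthwein \cite{T22,T24} and of Trauthwein and Yukich \cite{TY} apply to far more general Poisson functionals. In particular \cite{T22} treats negative powers of edge lengths. They too rest on Malliavin calculus, and they require estimates for several integrals of first and second order differences. We have not found Theorems \ref{thm:third} and \ref{thm:kol} in the literature.

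The \v{C}ech complex needs no new argument and is treated in Section \ref{sec:Cech}.

\section{Preliminaries}

We write $B^d(x,r)$ for a closed ball, $[A]$ for the convex hull of $A$ and $\l_k$ for $k$-dimensional volume. Throughout,
$$\rho=t\d_t^d .$$
Positive constants $c$ may change from line to line. They depend only on $W$ and on the pairs $(k,\a)$ under consideration.

\subsection{Poisson point processes}

We regard $\eta_t$ as a random finite set, and integrate over the finite subsets of $W$ by
$$
\int u(A)\,\dm A=\sum_{j\ge0}\frac{t^j}{j!}\int_{W^j}u(\{x_1,\dots,x_j\})\,\dm x_1\cdots\dm x_j .
$$
In this notation the multivariate Mecke formula \cite[Theorem 4.4]{LP} reads
\begin{equation}\label{eq:Mecke}
\E\sum_{A\subset\eta_t}u(A,\eta_t)=\int\E\, u(A,\eta_t\cup A)\,\dm A
\end{equation}
for measurable $u\ge0$. For a functional $Z=Z(\eta_t)$ put
$$Z^A=Z(\eta_t\cup A),\qquad D_AZ=Z^A-Z .$$
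By \eqref{eq:Mecke}, an almost sure property of $\eta_t$ holds almost surely for $\eta_t\cup A$, for almost all $A$. Also $A\cap\eta_t=\emptyset$ almost surely. We ignore the corresponding null sets.

A \emph{positive U-statistic} is an almost surely finite functional
$$H=\sum_{A\subset\eta_t}h(A)$$
with a measurable \emph{kernel} $h\ge0$. Sets of all sizes are allowed, including the empty set. The class $\cP$ of positive U-statistics is closed under sums, products and almost surely finite non-negative mixtures. It is also closed under $D_A$, because
\begin{equation}\label{eq:D}
D_AH=\sum_{B\subset\eta_t}\ \sum_{\emptyset\ne C\subset A}h(B\cup C).
\end{equation}
In particular $D_AH\ge0$. If $H$, $Z$ and $HZ$ are integrable, then \eqref{eq:Mecke} gives
\begin{equation}\label{eq:cov}
\E HZ=\int h(A)\,\E Z^A\,\dm A,\qquad \Cov(H,Z)=\int h(A)\,\E D_AZ\,\dm A .
\end{equation}
We denote the third central moment by $\g(H)=\E(H-\E H)^3$.

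\subsection{Random simplicial complexes}

For a finite set $A\subset\R^d$ put $h_{k,\a}(A)=\l_k([A])^\a$ if $A$ has $k+1$ points and diameter at most one, and $h_{k,\a}(A)=0$ otherwise. For $k>d$ only $\a=0$ is allowed, and the power is read as one. For $k=0$ the power equals one whatever $\a$ is. Then
$$
\cV_k^{(\a)}=\d_t^{k\a}\sum_{A\subset\eta_t}h_{k,\a}(A/\d_t)\in\cP .
$$
The normalization of \cite{AR} is
$$
\widehat\cV_k^{(\a)}=\frac{\cV_k^{(\a)}}{\d_t^{k\a}\,b_k},\qquad b_k=t^{\frac12}\max\{\rho^{\frac k2},\rho^k\}.
$$
We call $(k,\a)$ \emph{regular} if $1\le k\le d$ and $3\a>-(d-k+1)$, or if $k=0$, or if $k>d$ and $\a=0$.

\section{Moments of random simplices}

\subsection{The third moment}\label{sec:third}

Put $\mu_k^{(\beta)}=\int_{(\R^d)^k}h_{k,\beta}(\{0,y_1,\dots,y_k\})\,\dm y$. By the following lemma, $\mu_k^{(r\a)}$ is finite for $r=1,2,3$ whenever $(k,\a)$ is regular.

\begin{lemma}\label{lem:int}
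Let $1\le k\le d$ and $a>0$. Then $\int_{B^d(0,a)^k}\l_k([0,y_1,\dots,y_k])^\beta\,\dm y$ is finite if and only if $\beta>-(d-k+1)$.
\end{lemma}
\begin{proof}
We have $k!\,\l_k([0,y_1,\dots,y_k])=\prod_j{\rm dist}(y_j,L_j)$, where $L_j$ is the span of $y_1,\dots,y_{j-1}$. Almost everywhere $L_j$ has codimension $d-j+1$. Then $\int_{B^d(0,a)}{\rm dist}(y,L_j)^\beta\,\dm y$ does not depend on $L_j$, and it is finite exactly for $\beta>-(d-j+1)$. Integrate over $y_k,\dots,y_1$ in turn.
\end{proof}

Call sets $A_1,\dots,A_r$ \emph{linked} if their intersection graph is connected. For $H\in\cP$ with kernel $h$ put
$$
J_r(H)=\E\sum_{A_1,\dots,A_r\subset\eta_t\ \rm linked}h(A_1)\cdots h(A_r).
$$
By \eqref{eq:Mecke}, the expected sum of $u(A)v(B)$ over disjoint $A,B\subset\eta_t$ equals $\int u\int v$, and likewise for three sets. Sorting pairs and triples by the components of their intersection graph therefore gives the familiar identities
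$$\E H=J_1,\qquad \E H^2=J_2+J_1^2,\qquad \E H^3=J_3+3J_1J_2+J_1^3 .$$
Hence, whenever these moments are finite,
\begin{equation}\label{eq:J}
\Var H=J_2(H),\qquad \g(H)=J_3(H).
\end{equation}

\begin{lemma}\label{lem:scale}
Let $r\le3$ and $\mu_{k_l}^{(r\a_l)}<\infty$ for $l=1,\dots,r$. Then
$$
\E\sum_{\substack{A_1,\dots,A_r\subset\eta_t\ \rm linked\\ |A_1\cup\dots\cup A_r|=p+1}}\ \prod_{l=1}^r h_{k_l,\a_l}(A_l/\d_t)\le c\,t\rho^p ,
$$
and the left side vanishes unless $\max k_l\le p\le\sum k_l$.
\end{lemma}
\begin{proof}
Linked sets can be ordered so that each meets an earlier one, which gives the range of $p$. By \eqref{eq:Mecke} the left side is a finite sum of multiples of
$$t^{p+1}\int_{W^{p+1}}\prod_l h_{k_l,\a_l}(\{x_j/\d_t: j\in I_l\})\,\dm x_0\cdots\dm x_p$$
with linked index sets $I_l$ covering $\{0,\dots,p\}$. The integrand vanishes unless all points are within $3\d_t$ of $x_0$. Substituting $x_j=x_0+\d_ty_j$, with $y_0=0$, bounds this term by
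$$t\rho^p\int_{B^d(0,3)^p}\prod_l h_{k_l,\a_l}(\{y_j: j\in I_l\})\,\dm y_1\cdots\dm y_p .$$
The product is at most the sum of the $r$-th powers of its factors. By translation invariance the $l$-th of these powers has integral at most $c\mu_{k_l}^{(r\a_l)}$.
\end{proof}

\begin{theorem}\label{thm:moment}
Let $(k_1,\a_1),\dots,(k_n,\a_n)$ be regular, $k_1\le\dots\le k_n$, and $S=\sum_i\widehat\cV_{k_i}^{(\a_i)}$. Then $\E S^3<\infty$ and
$$\g(S)\le c\,t^{-\frac12}\max\{1,\rho^{-\frac{k_n}2}\}.$$
\end{theorem}
\begin{proof}
The kernel of $S$ is $\sum_i b_{k_i}^{-1}h_{k_i,\a_i}(A/\d_t)$, so $J_1,J_2,J_3$ are finite by Lemma \ref{lem:scale}. Moreover $\g(S)=J_3(S)$ is bounded by finitely many terms $c\,t\rho^p/(b_kb_{k'}b_{k''})$. Here $k,k',k''\in\{k_1,\dots,k_n\}$ have maximum $m$ and sum $s\le3m$, and $m\le p\le s$. For $\rho\ge1$ such a term equals $c\,t^{-1/2}\rho^{p-s}\le c\,t^{-1/2}$. For $\rho\le1$ it equals $c\,t^{-1/2}\rho^{p-s/2}\le c\,t^{-1/2}\rho^{-m/2}$.
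\end{proof}

\subsection{The variance}

The univariate theorem also needs a lower bound for the variance.

\begin{lemma}\label{lem:var}
If $\cV_k^{(\a)}$ is square integrable, then $\Var\widehat\cV_k^{(\a)}\ge c$.
\end{lemma}
\begin{proof}
Choose a ball $B^d(o,2a)\subset W$ with $a\le\frac12$. In the substitution $x_j=x_0+\d_ty_j$ keep only $x_0\in B^d(o,a)$ and $y_j\in B^d(0,a)$. Then all points lie in $W$ and are at most $\d_t$ apart. Hence the pairs $A_1=A_2$ contribute at least $c\,t\rho^k/b_k^2$ to $J_2(\widehat\cV_k^{(\a)})$, and the pairs with exactly one common point contribute at least $c\,t\rho^{2k}/b_k^2$. One of these two numbers equals $c$.
\end{proof}

\section{Central Limit Theorems}

We write $N$ for a standard Gaussian variable, $\Phi$ for its distribution function, and $\bm N(\Sigma)$ for a centered Gaussian vector with covariance matrix $\Sigma$. The distances $d_W$, $d_K$ and $d_3$ are suprema of $|\E g(X)-\E g(Y)|$. For $d_W$ the test functions $g$ are $1$-Lipschitz, and for $d_K$ they are the indicators of half-lines $(-\infty,z]$. For $d_3$ they are three times differentiable, with all partial derivatives of orders two and three bounded by one.

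\subsection{Positive U-statistics}\label{sec:U}

Let $F_1,\dots,F_n\in\cP$ have kernels $h_1,\dots,h_n$, and assume that $S=\sum_i F_i$ has a finite third moment. Put $X_i=F_i-\E F_i$ and $\bar S=S-\E S$, and let $\Sigma=(\sigma_{ij})$ be the covariance matrix of $\bm X=(X_1,\dots,X_n)$. The quantities
$$
R_i(f)=\E X_if(\bm X)-\sum_j\sigma_{ij}\,\E\,\partial_jf(\bm X)
$$
would vanish if $\bm X$ were Gaussian.

\begin{lemma}\label{lem:key}
Let $f\in C^1(\R^n)$ satisfy $|\partial_jf(x)-\partial_jf(y)|\le M\|x-y\|_1$ for all $j$. Then
$$|R_i(f)|\le\tfrac M2\,\E X_i\bar S^2 .$$
\end{lemma}
\begin{proof}
All $D_AF_j$ are non-negative, so $\|D_A\bm X\|_1=D_AS$. By Taylor's formula,
$$
D_Af(\bm X)=\sum_jD_AF_j\,\partial_jf(\bm X)+\tau_A,\qquad|\tau_A|\le\tfrac M2(D_AS)^2 .
$$
We apply \eqref{eq:cov} to $\Cov(F_i,f(\bm X))$ and to $\sigma_{ij}=\Cov(F_i,F_j)$, and obtain
\begin{equation}\label{eq:R}
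R_i(f)=\int h_i(A)\Big(\E\tau_A+\sum_j\Cov\big(D_AF_j,\partial_jf(\bm X)\big)\Big)\dm A .
\end{equation}
Now $D_AF_j$ is itself in $\cP$, and $|D_B\,\partial_jf(\bm X)|\le MD_BS$ for all $B$. A second application of \eqref{eq:cov} therefore gives
$$
\big|\Cov\big(D_AF_j,\partial_jf(\bm X)\big)\big|\le M\,\Cov(D_AF_j,S).
$$
Hence it remains to observe that $D_A(\bar S^2)=(D_AS)^2+2\bar SD_AS$, so that by \eqref{eq:cov}
\begin{equation}\label{eq:gamma}
\int h_i(A)\Big(\E(D_AS)^2+2\,\Cov(D_AS,S)\Big)\dm A=\E X_i\bar S^2 .
\end{equation}
All integrals converge absolutely, since $\int h_i(A)\,\E(1+S^A)^2\,\dm A=\E F_i(1+S)^2$ is finite.
\end{proof}

\begin{theorem}\label{thm:third}
We have $d_3(\bm X,\bm N(\Sigma))\le\frac16\g(S)$. If $n=1$ and $\Var S=1$, then also $d_W(\bar S,N)\le\g(S)$.
\end{theorem}
\begin{proof}
Let $g$ be a test function for $d_3$, let $\bm N=\bm N(\Sigma)$ be independent of $\bm X$, and put $\bm Z_s=s\bm X+\sqrt{1-s^2}\,\bm N$. For $0<s<1$, Gaussian integration by parts gives
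$$
\frac{\dm}{\dm s}\E g(\bm Z_s)=\sum_i\E X_i\,\partial_ig(\bm Z_s)-s\sum_{i,j}\sigma_{ij}\,\E\,\partial_j\partial_ig(\bm Z_s)=\sum_iR_i(f_{i,s}),
$$
where $f_{i,s}(x)=\E\,\partial_ig(sx+\sqrt{1-s^2}\,\bm N)$. Lemma \ref{lem:key} applies to $f_{i,s}$ with $M=s^2$. So the derivative is at most $\frac12s^2\g(S)$ in absolute value, and we integrate over $s$.

If $g\colon\R\to\R$ is $1$-Lipschitz, Stein's equation $f'(x)-xf(x)=g(x)-\E g(N)$ has a solution for which $f'$ is $2$-Lipschitz \cite[Lemma 2.4]{CGS}. Then $\E g(\bar S)-\E g(N)=-R_1(f)$, and Lemma \ref{lem:key} applies with $M=2$.
\end{proof}

\subsection{The multivariate central limit theorem}

Let $\bm V=(\widehat\cV_{k_1}^{(\a_1)},\dots,\widehat\cV_{k_n}^{(\a_n)})$ with $k_1\le\dots\le k_n$, and let $\Sigma_t$ be its covariance matrix.

\begin{theorem}\label{thm:multi}
If all pairs $(k_i,\a_i)$ are regular, then
$$
d_3\big(\bm V-\E\bm V,\bm N(\Sigma_t)\big)\le c\,t^{-\frac12}\max\{1,(t\d_t^d)^{-\frac{k_n}2}\}.
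$$
\end{theorem}

No assumption is made on the behavior of $t\d_t^d$ or on the rank of $\Sigma_t$. The choice $\a_i=0$ gives the theorem for the $\bm f$-vector.

\begin{proof}
The coordinates of $\bm V$ belong to $\cP$. Combine Theorems \ref{thm:third} and \ref{thm:moment}.
\end{proof}

\subsection{The univariate central limit theorem}

The third moment controls the Kolmogorov distance as well.

\begin{theorem}\label{thm:kol}
Let $F\in\cP$ with $\Var F=1$ and $\E F^3<\infty$. Then
$$d_K(F-\E F,N)\le6\g(F).$$
\end{theorem}
\begin{proof}
Let $h$ be the kernel of $F$, and write $X=F-\E F$, $\g=\g(F)$ and $R=R_1$. The functionals
$$T_1=\int h(A)\,D_AF\,\dm A,\qquad T_2=\int h(A)\,(D_AF)^2\,\dm A$$
belong to $\cP$. By \eqref{eq:cov} and \eqref{eq:gamma},
\begin{equation}\label{eq:T}
\E T_1=1,\qquad \Cov(T_1,F)\ge0,\qquad \E T_2+2\,\Cov(T_1,F)=\g .
\end{equation}
In particular $\g\ge\E T_2>0$. For bounded Borel functions $u$ put
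$$\|u\|_*=\sup_{G\in\cP}\E|u(X+G)|,\qquad q=\sup_{z\in\R}\|\1_{[z,z+\g]}\|_* .$$
For $G\in\cP$ we have $(X+G)^A=X+G'$ with $G'=G+D_AG+D_AF\in\cP$. Thus \eqref{eq:cov} yields
\begin{equation}\label{eq:star}
\E H|u(X+G)|\le\|u\|_*\,\E H\qquad\text{for }G,H\in\cP .
\end{equation}

\emph{Step 1. If $f'$ is Lipschitz, then $|R(f)|\le\frac\g2\|f''\|_*$.}
The proof of Lemma \ref{lem:key} uses $M$ only to bound the expectations of
\begin{align*}
D_Bf'(X)&=\int_0^1D_BF\ f''(X+\theta D_BF)\,\dm\theta,\\
\tau_A&=\int_0^1(1-\theta)(D_AF)^2f''(X+\theta D_AF)\,\dm\theta .
\end{align*}
By \eqref{eq:star}, both bounds remain true with $\|f''\|_*$ in place of $M$.

\emph{Step 2. We have $\E(1-T_1)_+^2\le\g/2$.}
Put $Z=\min\{T_1,1\}$, so that the left side equals $\Cov(T_1,Z)$. The function $w(B)=\E D_BZ$ increases with $B$ and satisfies $0\le w(B)\le\min\{1,\E D_BT_1\}$. Let $H\in\cP$ have kernel $hw$. By \eqref{eq:D} and \eqref{eq:cov}, and because $w(B)\le w(B\cup C)$,
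$$\Cov(D_AF,Z)=\int\sum_{\emptyset\ne C\subset A}h(B\cup C)\,w(B)\,\dm B\le\E D_AH .$$
Multiply by $h(A)$, integrate, and use \eqref{eq:cov} for both arguments of $\Cov(F,H)$:
$$\Cov(T_1,Z)\le\Cov(F,H)=\int h(A)\,w(A)\,\E D_AF\,\dm A .$$
Since $w(A)^2\le\E D_AT_1$, the right side is at most $\frac12(\Cov(F,T_1)+\E T_2)$. By \eqref{eq:T} this is at most $\g/2$.

\emph{Step 3. We have $q\le5\g$.}
Fix $z\in\R$ and $G\in\cP$, and put $Y=X+G$ and $I=\1(z\le Y\le z+\g)$. Let $u$ rise linearly from $-\g$ to $\g$ on $[z,z+2\g]$ and be constant on both sides. As $D_AY\ge D_AF\ge0$,
$$D_Au(Y)\ge I\min\{D_AF,\g\}\ge I\Big(D_AF-\frac{(D_AF)^2}{4\g}\Big).$$
We use \eqref{eq:cov}, and then the inequality $T_1\ge\frac12-\frac12(1-T_1)_+^2$ together with Step 2 and \eqref{eq:star}:
$$\g\ge\E Xu(Y)\ge\E IT_1-\frac{\E IT_2}{4\g}\ge\frac{\E I}2-\frac\g4-\frac q4 .$$
The supremum of $\E I$ over $z$ and $G$ is $q$, and the claim follows.

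\emph{Step 4. Smoothing.}
The bounded solution $f_z$ of $f_z'(x)-xf_z(x)=\1(x\le z)-\Phi(z)$ satisfies $0<f_z\le1$, and $xf_z(x)$ is increasing with total variation at most one \cite[Lemma 2.3]{CGS}. So there is a measure $\nu$ of mass at most two with $|f_z'(y)-f_z'(x)|\le\nu([x,y])$ for $x<y$. Let $\xi$ be uniform on $[0,\g]$ and independent of $X$, and put $f(x)=\E f_z(x+\xi)$. Then $|f''(x)|\le\nu([x,x+\g])/\g$, and Fubini's theorem gives $\|f''\|_*\le2q/\g\le10$. By Step 1,
$$\big|\P(X+\xi\le z)-\Phi(z)\big|=\big|R(f)+\E\,\xi f_z(X+\xi)\big|\le5\g+\frac\g2$$
for all $z$. It remains to note that $\P(X+\xi\le z)\le\P(X\le z)\le\P(X+\xi\le z+\g)$ and $\Phi(z+\g)-\Phi(z)\le\g/2$.
\end{proof}

\begin{theorem}\label{thm:uni}
If $(k,\a)$ is regular, then for $d_\star=d_W$ and for $d_\star=d_K$
$$
d_\star\bigg(\frac{\cV_k^{(\a)}-\E\cV_k^{(\a)}}{\sqrt{\Var\cV_k^{(\a)}}},N\bigg)\le c\,t^{-\frac12}\max\{1,(t\d_t^d)^{-\frac k2}\}.
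$$
\end{theorem}
\begin{proof}
By Theorems \ref{thm:third} and \ref{thm:kol} the distance is at most $6\g(\widehat\cV_k^{(\a)})/(\Var\widehat\cV_k^{(\a)})^{3/2}$. Apply Theorem \ref{thm:moment} and Lemma \ref{lem:var}.
\end{proof}

\subsection{The range of powers}

The next result is not used in the proofs above. It shows that regularity is necessary in both theorems.

\begin{proposition}\label{prop:sharp}
Let $1\le k\le d$ and $3\a\le-(d-k+1)$. If $2\a\le-(d-k+1)$, then $\cV_k^{(\a)}$ is not square integrable. Otherwise no constant $c$ makes the following bounds true for all large $t$:
\begin{enumerate}[(i)]
\item the bound of Theorem \ref{thm:multi} with $t\d_t^d=1$, for any square integrable $\bm V$ having $\widehat\cV_k^{(\a)}$ as a coordinate;
\item the bound of Theorem \ref{thm:uni} with $t\d_t^d=t^{-1/(k+2)}$, in either distance.
\end{enumerate}
\end{proposition}
\begin{proof}
In the first case the pairs $A_1=A_2$ make $J_2$ infinite, by Lemma \ref{lem:int} and the substitution in Lemma \ref{lem:var}.

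In the second case $\mu_k^{(2\a)}<\infty$, and Lemmas \ref{lem:scale} and \ref{lem:var} show that $\Var\widehat\cV_k^{(\a)}$ lies between two positive constants. Let $F$ be the positive multiple of $\cV_k^{(\a)}$ with variance one, and $X=F-\E F$. In both (i) and (ii) the claimed rate is $\varepsilon=(t\rho^k)^{-1/2}$, which tends to zero. The kernel of $F$ is $h(A)=h_{k,\a}(A/\d_t)/\sigma$, with $\sigma$ of order $1/\varepsilon$. The substitution in Lemma \ref{lem:var} gives
$$
K:=\int h^3\,\1(h\le1)\,\dm A\ge c\,\varepsilon\int_{B^d(0,a)^k}v^{3\a}\,\1(v^\a\le\sigma)\,\dm y,
$$
where $v=\l_k([0,y_1,\dots,y_k])$. Hence $K/\varepsilon\to\infty$ by Lemma \ref{lem:int}. Note also that $D_AF\ge h(A)$.

(i) Take $f(x)=\sqrt{1+x^2}$. Since $f$ is Lipschitz, \eqref{eq:R} holds for $F$ without a third moment. Since $f$ is convex, the covariance in \eqref{eq:R} is non-negative by \eqref{eq:cov}, and $\tau_A\ge c\,h(A)^2\,\1(h(A)\le1,|X|\le2)$. As $\P(|X|\le2)\ge\frac34$, we get $R(f)\ge cK$. The function $g(x)=xf(x)-f'(x)$ has bounded second and third derivatives, and $\E g(X)-\E g(N)=R(f)$. Applied to the rescaled coordinate in question, it shows that the $d_3$-distance is at least $cK$.

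(ii) Here $\varepsilon=\rho$. By Lemma \ref{lem:scale} the pairs $A_1\ne A_2$ contribute $O(\rho)$ to $J_2(F)$, that is, $\int h(A)\,\E(D_AF-h(A))\,\dm A=O(\rho)$. For $0\le s\le1$ put
$$\varphi(s)=\E e^{isX},\qquad\psi(s)=\int(e^{ish}-1-ish)\,\dm A ,$$
so that $|\psi|\le\frac12$. By \eqref{eq:cov},
$$\varphi'(s)=i\int h(A)\,\E\big[e^{isX}(e^{isD_AF}-1)\big]\,\dm A=\psi'(s)\varphi(s)+O(\rho),$$
and thus $\varphi=e^\psi+O(\rho)$. Taking imaginary parts,
$$-\E\sin(sX)\ge c\int(sh-\sin sh)\,\dm A-O(\rho)\ge c\,s^3K-O(\rho).$$
Fix a smooth $\chi\ge0$, $\chi\ne0$, with support in $(0,1)$, and put $g(x)=\int\chi(s)\sin(sx)\,\dm s$. Then $\E g(N)=0$ and $|\E g(X)|/\rho\to\infty$. But $g'$ is bounded and integrable, so $|\E g(X)-\E g(N)|$ is at most $c\,d_W(X,N)$ and at most $c\,d_K(X,N)$.
\end{proof}

\section{The \v{C}ech complex}\label{sec:Cech}

In the definition of $h_{k,\a}$, replace the condition on the diameter by the requirement that $A$ fits into a ball of radius $\frac12$. This defines the volume-power functionals $\cU_k^{(\a)}$ of $\cC(\eta_t,\d_t)$, and we normalize them as before. The new kernel is translation invariant, lies between $0$ and $h_{k,\a}$, and agrees with $h_{k,\a}$ on subsets of $B^d(0,\frac12)$. No other property of the kernel was used, so the same proofs give the following.

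\begin{theorem}
Theorems \ref{thm:multi} and \ref{thm:uni} and Proposition \ref{prop:sharp} hold with $\cU_k^{(\a)}$ in place of $\cV_k^{(\a)}$.
\end{theorem}

\end{document}
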